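\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\orb}{orb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rt}{\mathbf{v}}

\title{The largest alignable set in sparse inhomogeneous graph alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

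\begin{abstract}
We determine which vertices can be aligned in sparse inhomogeneous random graph models. Vassaux bounded the number of recoverable vertices from below by comparing the balanced load of the intersection graph with the self-overlap. His converse, for weakly inhomogeneous graphs, requires a lower bound on the edge probabilities and leaves out the vertices of load one. We first show, for arbitrary correlated graphs, that the vertices of high load can themselves be aligned. We then find the largest alignable set of every weakly inhomogeneous system, with no further hypothesis: when the subsampling parameter stays away from one, it is the $2$-core of the intersection graph. If this core is macroscopic, an estimator which is allowed to guess also recovers a positive proportion of the vertices of load one, but never all of them. Finally, we compute the optimal overlap when the noise vanishes, and for Erd\H{o}s--R\'enyi graphs in an explicit range of parameters.
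\end{abstract}

\section{Introduction}

In the \textbf{graph alignment problem}, we observe two correlated graphs, one of which has had its vertices shuffled, and we try to undo the shuffling. When the graphs are sparse, only part of the hidden matching can be found. This paper identifies that part for a general class of inhomogeneous models.

\subsection{Alignable subsets}

There are two natural ways to measure what can be recovered. We may ask for the \textbf{largest alignable set}, that is, the largest set of vertices which can be matched while making only $o(n)$ mistakes. We may also ask for the \textbf{optimal overlap}, the largest fraction of correct answers when mistakes are free.

Both depend on the true intersection graph $I$, whose vertices fall into three classes:
\begin{itemize}
\item the $2$-core $C$;
\item the set $D$ of vertices in trees dangling from the core;
\item the set $T$ of vertices in tree components.
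\end{itemize}
In the models we study, these are, up to $o(n)$ vertices, the sets on which the balanced load $w_I$ is respectively greater than, equal to and less than $1$.

The main theorem of Vassaux \cite{V} gives, for any correlated graphs, an estimator which is right on asymptotically at least $\#\{v:w_I(v)\ge\rho+\eps\}$ vertices, where $\rho$ is the self-overlap of the union graph. For weakly inhomogeneous graphs $\rho\le1$, and \cite[Theorem 3]{V} shows that the vertices in small tree components are lost, provided that all edge probabilities are at least $1/(n(\log n)^r)$. Three points are left unsettled there: whether one can recover the vertices of high load, rather than some other set of the same size; whether the lower bound on the edge probabilities is needed; and what happens at load $1$.

We settle all three. The vertices of high load can always be recovered (Theorem \ref{thm:possible}). The lower bound is not needed, and as long as the noise does not vanish the largest alignable set is exactly $C$ (Theorem \ref{thm:set}). The optimal overlap, on the other hand, lies strictly between the densities of $C$ and of $C\cup D$ (Theorem \ref{thm:overlap}), as was suggested in \cite[Remark 2]{V}. For Erd\H{o}s--R\'enyi graphs we compute it in an explicit range of parameters (Theorem \ref{thm:er}).

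\subsection{Relation to previous work}

For correlated Erd\H{o}s--R\'enyi graphs, the threshold for partial alignment was located in \cite{GML,WXY,DD}. Ganassali, Massouli\'e and Lelarge \cite{GML} showed that, at constant average degree, the overlap cannot exceed the density of the giant component of $I$. Du \cite{Du} brought in the balanced load of \cite{Hajek,AS}. For $p=n^{-\alpha+o(1)}$, he found the optimal overlap whenever $1/\alpha$ is not an atom of the limiting load distribution. The value $\alpha=1$ always corresponds to an atom, and he singled it out as an open problem. He also observed that for isomorphic graphs the answer is the overlap of two random automorphisms. Theorem \ref{thm:er} solves part of this problem.

Inhomogeneous models were studied through $k$-cores by R\'acz and Sridhar \cite{RS}, and through the self-overlap in \cite{V}, whose framework and estimator we build on. Our converse exchanges isomorphic trees of $I$, an idea which comes from \cite{GML} and goes back to the automorphism argument of \cite{CK}. We differ in exchanging a single tree at a time, and in choosing its partner according to the edge probabilities. This removes the need for a lower bound on them, and is precise enough to apply to dangling trees.

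\subsection*{Organisation}
Section \ref{sec:model} describes the model. Section \ref{sec:main} states the results, and Section \ref{sec:cor} applies them to Chung--Lu graphs and block models. Sections \ref{sec:load} and \ref{sec:sov} give what we need about the balanced load and the self-overlap. Sections \ref{sec:set}, \ref{sec:overlap} and \ref{sec:er} prove Theorems \ref{thm:set}, \ref{thm:overlap} and \ref{thm:er}. Two technical proofs are deferred to the appendix.

\subsection*{Notation}
We write $V=[n]$ and $\mc S_n$ for its symmetric group. For $\pi\in\mc S_n$, $\Fix\pi$ is the set of fixed points and $\Der\pi=V\setminus\Fix\pi$. A graph $K$ is identified with its edge set. The edges of $K$ with one endpoint in $X$ and the other in $Y$ form $K[X\leftrightarrow Y]$, and $K[X]=K[X\leftrightarrow X]$. A random set is \textbf{negligible} if its expected size is $o(n)$. We write $\mathrm{PGW}(c)$ for the Galton--Watson tree with Poisson$(c)$ offspring.

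\section{The model}\label{sec:model}

\begin{definition}
Let $(K_1,K_2)$ be random graphs on $V$, and let $\sigma^*\in\mc S_n$ be uniform and independent of them. The observed pair $(G,H)=((\sigma^*)^{-1}(K_1),K_2)$ is a \textbf{correlated graph system}. We set $I=K_1\cap K_2$ and $U=K_1\cup K_2$. We also set $I(\sigma)=\sigma(G)\cap H$, so that $I=I(\sigma^*)$.
\end{definition}

\begin{definition}
A random graph is \textbf{inhomogeneous} if, given some random vector $(p_e)$, it contains each pair $e$ independently with probability $p_e$. It is \textbf{weakly inhomogeneous} if $np_{\mathbf e}$ is uniformly integrable for a uniform pair $\mathbf e$, that is,
\begin{equation}\label{eq:ui}
\lim_{b\to\infty}\ \sup_n\ \frac1n\,\E\sum_e p_e\1_{\{p_e>b/n\}}=0.
\end{equation}
In a \textbf{weakly inhomogeneous system}, $K_1$ and $K_2$ are obtained independently from such a graph $G^\uparrow$ by keeping each edge with probability $s=s_n$.
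\end{definition}

In such a system $\E\sum_ep_e=O(n)$, and $I$ and $U$ are weakly inhomogeneous too.

\begin{definition}
An \textbf{estimator} is a partial matching $\M\subseteq V\times V$ between the vertices of $G$ and those of $H$, computed from $(G,H)$ and independent randomness. A pair $(u,v)$ is correct if $\sigma^*(u)=v$. Let $\Cor(\M)$ be the set of $v$ appearing in a correct pair, and $\err(\M)$ the number of wrong pairs. The estimator is \textbf{reliable} if $\E\err(\M)=o(n)$.

A random set $A\subseteq V$ is \textbf{alignable} if $A\setminus\Cor(\M)$ is negligible for some reliable $\M$. It is the \textbf{largest alignable set} if, moreover, $\Cor(\M)\setminus A$ is negligible for every reliable $\M$. The \textbf{optimal overlap} is
\[
\OPT_n=\max_{\M}\frac1n\E|\Cor(\M)|.
\]
\end{definition}

Any partial matching extends to a permutation, so $\OPT_n$ is also the best expected overlap of a permutation with $\sigma^*$. All our impossibility results remain true if the estimator is given $(p_e)$.

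The following facts will be used throughout.

\begin{proposition}\label{prop:sparse}
Let $K$ be weakly inhomogeneous, and fix $L\ge1$.
\begin{enumerate}
\item The degree of a uniform vertex is uniformly integrable.
\item For each $\delta>0$ there is $\eta>0$ with the following property. If $X$ is any random set with $\E|X|\le\eta n$, then the expected number of vertices and edges within distance $L$ of $X$ is at most $\delta n$.
\item The set of vertices whose ball of radius $L$ contains a cycle is negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
The degree is the sum of a variable dominated by $\mathrm{Bin}(n,b/n)$ and of one whose mean is small by \eqref{eq:ui}. This gives point 1. Point 2 follows by iterating the bound $\sum_{x\in X}\deg x\le k|X|+\sum_x\deg x\,\1_{\{\deg x>k\}}$. Finally, the edges with $p_e>(\log n)/n$ are negligible, and the others form $(\log n)^{O(1)}$ cycles of length at most $2L+1$ in expectation. So point 3 follows from point 2.
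\end{proof}

\section{Main results}\label{sec:main}

We recall two notions, from \cite{Hajek} and \cite{V} respectively.

\begin{definition}
An allocation on a graph $K$ divides one unit of mass between the two endpoints of each edge, and the load of a vertex is the total it receives. The allocation is balanced if an edge whose endpoints have different loads gives nothing to the more loaded one. Balanced allocations exist and all have the same loads, which define the \textbf{balanced load function} $w_K$. We write $V_{\ge t}(K)=\{v:w_K(v)\ge t\}$ and $V_{\ge t}=V_{\ge t}(I)$.
\end{definition}

\begin{definition}
The \textbf{self-overlap} $SOV(K)$ of a sequence of random graphs is the infimum of all $t$ such that, for every $\xi>0$, with high probability
\[
|\Der\pi\cap V_{\ge t}(K\cap\pi(K))|\le\xi n\qquad\text{for all }\pi\in\mc S_n.
\]
\end{definition}

\subsection{Feasibility of graph alignment}

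The estimator of \cite[Theorem 1]{V} is right on about $|V_{\ge\rho+\eps}|$ vertices, but \cite[Appendix F]{V} gives an example in which it misses almost all of $V_{\ge\rho+\eps}$. Our first result shows that this can always be avoided.

\begin{theorem}\label{thm:possible}
Let $(G,H)$ be any correlated graph system with $\rho=SOV(U)<\infty$. There is a reliable estimator $\M$ such that $V_{\ge\rho+\eps}\setminus\Cor(\M)$ is negligible for every $\eps>0$.
\end{theorem}

\begin{proof}
Choose $t_n\downarrow\rho$ and $\xi_n\downarrow0$ so slowly that, with high probability, $|\Der\pi\cap V_{\ge t_n}(U\cap\pi(U))|\le\xi_nn$ for all $\pi$. We work on this event. For $\sigma\in\mc S_n$, put
\[
\M_\sigma=\{(\sigma^{-1}(v),v):v\in V_{\ge t_n}(I(\sigma))\}.
\]
With $\pi=\sigma(\sigma^*)^{-1}$, we have $I(\sigma)\subseteq U\cap\pi(U)$, and the pair $(\sigma^{-1}(v),v)$ is wrong exactly when $v\in\Der\pi$. Loads increase with the graph \cite[Lemma 2.2]{Du}, so every $\M_\sigma$ has at most $\xi_nn$ wrong pairs.

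Start from the empty set of pairs. As long as some $\M_\sigma$ covers at least $\sqrt{\xi_n}\,n$ new vertices of $H$, add it. There are at most $\xi_n^{-1/2}$ steps, so at most $\sqrt{\xi_n}\,n$ wrong pairs are added. Since $\M_{\sigma^*}$ is a candidate, at the end all but $\sqrt{\xi_n}\,n$ vertices of $V_{\ge t_n}$ are covered. Now discard each pair which shares a vertex with another one. Correct pairs are disjoint, so each wrong pair causes the loss of at most two correct ones.
\end{proof}

\subsection{Sharpness and infeasibility of graph alignment}

Let $C$ be the $2$-core of $I$. Deleting the edges of $I[C]$ leaves a forest. It consists of the tree components of $I$, with vertex set $T$, and of one \textbf{pendant tree} $P_y$ rooted at each $y\in C$. We set $D=V\setminus(C\cup T)$. For $v\in P_y$, let $\orb(v)$ be the size of the orbit of $v$ under the automorphisms of $P_y$ fixing $y$. Let $\M^*$ be the set of correct pairs $(u,v)$ with $v\in C$.

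\begin{theorem}\label{thm:set}
Let $(G,H)$ be a weakly inhomogeneous system.
\begin{enumerate}
\item There is an estimator $\widehat\M$ such that $\widehat\M\triangle\M^*$ is negligible.
\item For every estimator $\M$, the set $\Cor(\M)\cap T$ is negligible.
\item If $\limsup s<1$, the largest alignable set is $C$.
\item If $s\to1$, the largest alignable set is $\{v\in C\cup D:\orb(v)=1\}$.
\end{enumerate}
\end{theorem}

Up to taking subsequences, points 3 and 4 cover every weakly inhomogeneous system. Point 2 contains \cite[Theorem 3]{V}, without its hypothesis on $\min_ep_e$.

The picture changes once guessing is allowed.

\begin{theorem}\label{thm:overlap}
Let $(G,H)$ be a weakly inhomogeneous system.
\begin{enumerate}
\item If $C$ is negligible, then $\OPT_n\to0$.
\item If $\liminf\E|C|/n>0$, there is $\gamma>0$ such that, for large $n$,
\[
\frac{\E|C|}n+\gamma\le\OPT_n\le\frac{\E|C\cup D|}n-\gamma.
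\]
\item If $s\to1$, then $\displaystyle\OPT_n=\frac1n\E\sum_{v\in C\cup D}\frac1{\orb(v)}+o(1)$.
\end{enumerate}
\end{theorem}

In particular, neither of the two bounds in \cite{Du,V} gives the optimal overlap of a weakly inhomogeneous system with a macroscopic core.

\subsection{The optimal overlap for Erd\H{o}s--R\'enyi graphs}

Now let $G^\uparrow\sim\mc G(n,p)$, with
\begin{equation}\label{eq:er}
p=n^{-1+o(1)},\qquad nps^2\to c\in(1,\infty),\qquad nps(1-s)\to a\in[0,\infty].
\end{equation}
Thus $c$ is the mean degree of $I$, and $a$ is that of $K_1\setminus I$. Let $q<1$ solve $q=e^{-c(1-q)}$, and put $\bar c=cq<1$. The densities of $C$, $D$ and $T$ tend to
\[
\kappa=(1-q)(1-\bar c),\qquad(1-q)\bar c\qquad\text{and}\qquad q.
\]

Our formula is a sum over the local situations in which one has to guess. A \textbf{typed tree} $B$ is a finite tree with vertices of types $0$, $1$ and $2$, in which no edge joins two vertices of type $0$, or a vertex of type $1$ to one of type $2$. Let $n_i$ be its number of vertices of type $i$. Isomorphisms are required to preserve types.

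A \textbf{marking} $\omega=(O,\phi)$ of $B$ consists of two objects. The first is a set $O$ of edges, each component of which contains at most one vertex of type $0$. The second is a matching $\phi$ obtained by choosing, for each vertex $y$ of type $0$, an isomorphism of rooted trees between the type $1$ part and the type $2$ part of the $O$-component of $y$, both rooted at $y$. The roots are not included in $\phi$. For $a<\infty$, set
\begin{equation}\label{eq:nu}
\nu(B,\omega)=\bigl(\kappa e^{-\bar c-2a(1-\kappa)}\bigr)^{n_0}\,e^{-(a+c)(n_1+n_2)}\,c^{|O|}\,a^{|B\setminus O|}\,(e^c/c)^{|\phi|},
\end{equation}
with $0^0=1$, and
\begin{align*}
\Phi(c,a)&=\kappa+\sum_B\frac1{|\Aut B|}\max_{\mc N}\sum_\omega\nu(B,\omega)\,|\mc N\cap\phi|,\\
\Psi(c,a)&=(1-q)\bar c-\sum_B\frac1{|\Aut B|}\sum_\omega\nu(B,\omega)\,|\phi|.
\end{align*}
Here $B$ runs over isomorphism classes, and $\mc N$ over matchings between the vertices of types $1$ and $2$ in $B$. Finally, let
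\[
\chi=\frac q{1-\bar c}+\frac{2(1-q)\bar c\,(1+\bar c-\bar c^2)}{(1-\bar c)^2},\qquad
m(c)=2(1-q)\bar c+\frac\chi2+\sqrt{\frac{\chi^2}4+2(1-q)\chi}.
\]

\begin{theorem}\label{thm:er}
Assume \eqref{eq:er}.
\begin{enumerate}
\item If $a<\infty$, then $\Phi\le\liminf\OPT_n\le\limsup\OPT_n\le\Phi+\Psi$.
\item If $a\,m(c)\le1$, then $\Psi=0$, so that $\OPT_n\to\Phi(c,a)$. For $a=0$, this limit is $\kappa$ times the expected number of vertex orbits of the rooted tree $\mathrm{PGW}(\bar c)$.
\item If $a=\infty$, then $\OPT_n\to\kappa$.
\end{enumerate}
\end{theorem}

For constant $s$ we have $a=c(1-s)/s$, and $m(c)\sim2\sqrt c\,e^{-c/2}$ as $c\to\infty$. So point 2 applies to each $c>1$ once $s$ is close enough to $1$, and to each $s>0$ once $c$ is large enough. For example, it covers $s\ge0.32$ when $c=10$, and $s\ge0.01$ when $c=20$.

\begin{remark}
We do not determine the optimal overlap in all cases. For $1/m(c)<a<\infty$ the guesses interact through an infinite tree, and we only prove the bounds of point 1 and of Theorem \ref{thm:overlap}. For general weakly inhomogeneous systems with $s$ away from $1$, we only have the bounds of Theorem \ref{thm:overlap}. The description of the largest alignable set is not subject to either restriction.
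\end{remark}

\section{Some consequences of our results}\label{sec:cor}

Fix $s\in(0,1]$, and let $f(x)=1-e^{-x}(1+x)$ be the probability that a Poisson$(x)$ variable is at least $2$.

\begin{corollary}\label{cor:cl}
Let $p_{uv}=\min(1,d_ud_v/\sum_wd_w)$, where the weights are i.i.d.\ copies of $d\ge0$ with $0<\E d<\infty$. Let $t$ be the largest solution of $t\,\E d=s^2\E[d(1-e^{-td})]$. Then $\liminf\OPT_n>0$ if $s^2\E d^2>\E d$, and $\OPT_n\to0$ otherwise. If $s<1$, the largest alignable set has limiting density $\E f(td)$.
\end{corollary}

\begin{corollary}\label{cor:sbm}
Consider a block model with finitely many communities, of limiting proportions $\alpha_i>0$, and edge probabilities $Q_{ij}/n$ with fixed $Q_{ij}\ge0$. Let $\lambda$ be the spectral radius of $(Q_{ij}\alpha_j)$, and let $(t_i)$ be the largest solution of $t_i=s^2\sum_jQ_{ij}\alpha_j(1-e^{-t_j})$. Then $\liminf\OPT_n>0$ if $s^2\lambda>1$, and $\OPT_n\to0$ otherwise. If $s<1$, the largest alignable set has limiting density $\sum_i\alpha_if(t_i)$.
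\end{corollary}

The thresholds are those of \cite[Corollaries 5 and 6]{V}. The densities and the critical cases are new, and we no longer need $d$ or the $Q_{ij}$ to be bounded away from zero.

\begin{proof}
Both models are weakly inhomogeneous \cite{V}. In both, $I$ converges locally to a multitype Poisson Galton--Watson tree, which survives with positive probability exactly under the stated condition \cite{BJR,vdH}. Given the type of the root, its number of infinite branches is Poisson with mean $td$ or $t_i$. By Proposition \ref{prop:structure} below, $\E|C|/n$ tends to the probability of having at least two such branches. Apply Theorems \ref{thm:set} and \ref{thm:overlap}.
\end{proof}

\section{The balanced load function}\label{sec:load}

In a balanced allocation, a vertex of $V_{\ge t}(K)$ receives mass only from edges inside $V_{\ge t}(K)$. Hence
\begin{equation}\label{eq:load}
t|X|\le|K[X\leftrightarrow V_{\ge t}(K)]|\qquad\text{for all }X\subseteq V_{\ge t}(K).
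\end{equation}
Taking $X$ to be a single vertex shows that $V_{\ge t}(K)$ lies in the $2$-core when $t>1$. Also, $w_K(v)<1$ exactly when the component of $v$ is a tree. Indeed, a vertex of load less than $1$ has no neighbour of greater load, and by \eqref{eq:load} a tree component has no vertex of load at least $1$.

For general graphs, many vertices may have load close to $1$ without being equal to it, and pendant trees may be huge. The next proposition excludes both for weakly inhomogeneous graphs. Let $C_R$ be the set of vertices which are the start of two otherwise disjoint paths of length $R$.

\begin{proposition}\label{prop:structure}
Let $K$ be weakly inhomogeneous, with $2$-core $C$. Then:
\begin{enumerate}
\item $\lim_{\eps\to0}\limsup_n\frac1n\E|C\setminus V_{\ge1+\eps}(K)|=0$;
\item $\lim_{R\to\infty}\limsup_n\frac1n\E|C\triangle C_R|=0$;
\item $\lim_{k\to\infty}\limsup_n\frac1n\E\#\{v:\text{the component of $v$ in }K\setminus K[C]\text{ has more than $k$ vertices}\}=0$.
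\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:structure}. Applied to $I$, point 1 shows that $C$, $D$ and $T$ agree with $\{w_I>1\}$, $\{w_I=1\}$ and $\{w_I<1\}$ up to negligible sets.

\section{Self-overlap}\label{sec:sov}

The following bound is a consequence of \cite[Theorem 2]{V}; compare \cite[Corollary 1]{V}. We give a short direct proof, based on the decomposition into edge orbits used in \cite{WXY,DD,V}.

\begin{proposition}\label{prop:sov}
Let $K$ be inhomogeneous. Suppose that, for some $1\le\Lambda=n^{o(1)}$, the edges of $K$ with $p_e>\Lambda/n$ are negligible. Then $SOV(K)\le1$. This holds in particular if $K$ is weakly inhomogeneous.
\end{proposition}

\begin{proof}
Fix $\eps,\delta\in(0,1)$, and let $K'$ consist of the edges of $K$ with $p_e\le\Lambda/n$. With high probability $|K\setminus K'|\le\eps\delta n/8$. Suppose that this holds and that, for some $\pi$, the set $X=\Der\pi\cap V_{\ge1+\eps}(K\cap\pi(K))$ has at least $\delta n$ elements. We show that $K'$ then contains a very unlikely subgraph.

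Let $\psi$ be the restriction of $\pi^{-1}$ to $X\cup\Fix\pi$. For $x\in X$, let $\ell(x)$ be the length of the $\pi$-cycle of $x$ if this cycle lies in $X$, and $\ell(x)=\infty$ otherwise. Then
\[
r=\sum_{x\in X}\Bigl(1-\frac1{\ell(x)}\Bigr)\ge\frac{\delta n}2
\]
is $|X|$ minus the number of cycles inside $X$.

Let $J$ be the set of pairs $e$ joining $X$ to $X\cup\Fix\pi$ such that $e,\psi(e)\in K'$. The map $e\mapsto\psi(e)$ splits $J^+=J\cup\psi(J)$ into paths and cycles of edges. Call a cycle special if its edges have the form $\{x,\psi^{\ell(x)/2}(x)\}$. Given $\psi$, there are at most $n/2$ such pairs. The length of any other cycle is a multiple of $\ell(x)$ for each endpoint $x\in X$ of its edges. Let $N_c$ be the number of these other cycles, and $N_p$ the number of paths.

Give weight $1-1/l$ to an edge in a non-special cycle of length $l$, and weight $1$ to the other edges of $J$. The total weight is $|J|-N_c$, and an edge at $x\in X$ has weight at least $1-1/\ell(x)$. In a balanced allocation of $K\cap\pi(K)$, the load of $X$ comes from edges joining $X$ to $X\cup\Fix\pi$, and at most $2|K\setminus K'|$ of these lie outside $J$. Hence
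\[
|J|-N_c\ge(1+\eps)r-2|K\setminus K'|\ge(1+\eps/2)r.
\]
Removing an edge from $J$ lowers $|J|-N_c$ by $0$ or $1$. We may therefore shrink $J$ until $|J|-N_c=\lceil(1+\eps/2)r\rceil\le2n$. As $N_c\le|J|/2$, we then have $h=|J^+|\le8n$. With $N=N_c+N_p$, we also have $h-N=|J|-N_c$.

We now count, for given $r$, $N$ and $h$. To specify $\psi$, choose $X$, $\Fix\pi$ and one marked vertex in each cycle inside $X$, then the values of $\psi$ at the $r$ unmarked vertices of $X$. These determine the remaining values, so there are at most $6^nn^r$ choices. To specify $J^+$, choose its special edges, then the first edge and the length of each of the $N$ other paths and cycles. There are at most $2^n\binom{n^2}N2^h\le e^{O(n)}n^N$ choices. Each $J^+$ lies in $K'$ with probability at most $(\Lambda/n)^h$. The total probability is therefore at most
\[
e^{O(n)}\Lambda^{8n}n^{r+N-h}\le n^{-\eps\delta n/4+o(n)}.
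\]
Summing over $r$, $N$ and $h$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:set}}\label{sec:set}

\subsection{Recovering the core}

We use the estimator of \cite[Theorem 1]{V}, and argue as in \cite[Appendix F]{V}. Fix $\eps>0$, let $\hat\sigma$ maximise $|V_{\ge1+\eps}(I(\sigma))|$, and put $\widehat V=V_{\ge1+\eps}(I(\hat\sigma))$. By Proposition \ref{prop:sov} and monotonicity of the load, $\hat\sigma$ is wrong on a negligible subset of $\widehat V$. By Proposition \ref{prop:sparse}, the edges of $I(\hat\sigma)[\widehat V]$ which are not in $I$ are then negligible.

Let $Y=\widehat V\setminus C$. Orient the edges of the forest $I\setminus I[C]$ away from the roots, taking any root in a tree component. The edges of $I[Y\leftrightarrow Y\cup C]$ then have distinct heads, all in $Y$. So \eqref{eq:load} gives
\[
(1+\eps)\E|Y|\le\E|I[Y\leftrightarrow Y\cup C]|+o(n)\le\E|Y|+o(n),
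\]
and $Y$ is negligible. Since $|\widehat V|\ge|V_{\ge1+\eps}|$, we also have $|C\setminus\widehat V|\le|C\setminus V_{\ge1+\eps}|+|Y|$. Let $\eps\to0$ slowly. By Proposition \ref{prop:structure}, the restriction of $\hat\sigma$ to the pairs ending in $\widehat V$ is an estimator $\widehat\M$ as in point 1.

\subsection{Exchanging trees}

Points 2 and 3 follow from the next lemma, applied along subsequences on which $s$ converges.

\begin{lemma}\label{lem:switch}
Assume that $s$ converges. For each $\delta>0$ there is $A<\infty$ such that, for large $n$, every estimator satisfies
\[
\E|\Cor(\M)\cap T|\le\delta n+A
\]
and, if $s<1$,
\[
\E|\Cor(\M)\cap D|\le\delta n+\frac A{(1-s)^2}\E\err(\M).
\]
\end{lemma}

The idea is to exchange a small tree of $I$ with an isolated copy of it, in $K_1$ only. We need many copies for which the edge probabilities allow this.

Fix $k,b\ge1$. A pair $e$ is \textbf{regular} if $\frac1{bn}\le p_e\le\frac bn$. A vertex $x$ is regular if $\sum_yp_{xy}\le b$ and $\max_yp_{xy}\le\frac12$. By \eqref{eq:ui} and Markov's inequality,
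\begin{equation}\label{eq:regular}
\lim_{b\to\infty}\limsup_n\frac1n\E\#\{\text{irregular vertices and irregular edges of }U\}=0.
\end{equation}

\begin{definition}
A \textbf{figure} $(J,S,F)$ consists of a connected graph $J$ on at most $k$ vertices of $V$, and a tree $F\subseteq J$ with vertex set $S$. It is regular if the edges of $J$ and the vertices of $S$ are regular. A \textbf{substitute} for it is an injection $g:S\to V\setminus V(J)$, extended by the identity on $V(J)\setminus S$, such that:
\begin{itemize}
\item $g(F)$ is a connected component of $U$, and all its edges are in $I$;
\item all edges of $g(J)$ are regular pairs.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
Assume that $\liminf s>0$, or consider only figures with $|S|=1$. For all $k,b,\delta$ there is $\eta>0$ such that, for large $n$, the expected number of regular figures with $J\subseteq U$ and fewer than $\eta n$ substitutes is at most $\delta n$.
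\end{lemma}

We prove this in Appendix \ref{app:count}.

\begin{proof}[Proof of Lemma \ref{lem:switch}]
For $v\in T$, let $S_v$ be the vertex set of its component in $I$. For $v\in D$, let $S_v$ consist of $v$ and its descendants in its pendant tree. Put $F_v=I[S_v]$, and let $J_v$ be the graph formed by $S_v$ and the edges of $K_1$ meeting it. Call $v\notin C$ \textbf{good} if $(J_v,S_v,F_v)$ is a regular figure with at least $\eta n$ substitutes.

We can arrange that at most $\delta n$ vertices outside $C$ fail to be good, in expectation. First choose $k$ by Propositions \ref{prop:sparse} and \ref{prop:structure}. Then choose $b$ by \eqref{eq:regular} and Proposition \ref{prop:sparse}. Finally choose $\eta$ by Lemma \ref{lem:count}, noting that a figure corresponds to at most $k$ vertices $v$. If $s\to0$, then $I$ is negligible and only the case $|S_v|=1$ is needed.

Condition on $(p_e)$ and on the randomness of the estimator. Consider a configuration $\zeta=(K_1,K_2,\sigma^*)$, a good vertex $v$ and a substitute $g$. Let $\pi$ exchange $x$ with $g(x)$ for each $x\in S_v$, and fix all other vertices. The configuration
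\[
\zeta'=(\pi(K_1),K_2,\pi\sigma^*)
\]
gives the same observation $(G,H)$. In passing from $K_1$ to $\pi(K_1)$, each $e\in J_v\setminus F_v$ is replaced by $g(e)$, and nothing else changes. None of these pairs $g(e)$ was in $U$. So the intersection graph is unchanged if $v\in T$, and loses only the edge from $v$ to its parent if $v\in D$. In both cases, $S_v$ and $g(S_v)$ are components of the new intersection graph.

A pair $e$ lies in $K_1$ alone with probability $p_es(1-s)$, in both graphs with probability $p_es^2$, and in neither with probability between $1-p_e$ and $1$. Moving an edge of $J_v\setminus I$ thus multiplies the probability of the configuration by at least
\[
\frac{p_{g(e)}}{p_e}(1-p_e)\ge\frac1{2b^2}.
\]
Moving the parent edge, which remains in $K_2$, multiplies it by at least
\[
\frac{p_es(1-s)\cdot p_{g(e)}s(1-s)}{p_es^2}\ge\frac{(1-s)^2}{bn}.
\]
With $\beta=(2b^2)^{-k^2}b^{-1}$, the ratio $\Proba(\zeta')/\Proba(\zeta)$ is therefore at least $\beta$ if $v\in T$, and at least $\beta(1-s)^2/n$ if $v\in D$.

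Suppose that in $\zeta$ the estimator contains a correct pair $(u,v)$. In $\zeta'$ it contains the same pair, which is now wrong, since the true partner of $u$ is $g(v)$. Moreover, $\zeta'$ and $v$ determine $u$, hence $g(v)$, hence the components $S_v$ and $g(S_v)$. So, for fixed $v$, each $\zeta'$ arises from at most $k!$ pairs $(\zeta,g)$. Summing over $(\zeta,g)$ yields
\begin{align*}
\eta n\beta\;\Proba(v\in T\cap\Cor(\M),\ v\text{ good})&\le k!,\\
\eta\beta(1-s)^2\;\Proba(v\in D\cap\Cor(\M),\ v\text{ good})&\le k!\;\Proba(v\text{ is in a wrong pair}).
\end{align*}
Sum over $v$, remove the conditioning and take $A=k!/(\eta\beta)$.
\end{proof}

\subsection{Vanishing noise}\label{sec:vanishing}

We prove point 4 together with point 3 of Theorem \ref{thm:overlap}. We begin with a general observation. Condition on $(p_e)$, $K_1$ and $K_2$. If $\pi\in\Aut K_1$, replacing $\sigma^*$ by $\pi\sigma^*$ changes neither its law nor $(G,H)$. Hence, if the orbit of $v$ under $\Aut K_1$ has at least $j\ge2$ elements, every estimator satisfies, conditionally,
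\begin{equation}\label{eq:orbit}
\Proba(v\in\Cor(\M))\le\min\bigl(1/j,\ \Proba(v\text{ is in a wrong pair})\bigr).
\end{equation}

Now let $s\to1$, so that $U\setminus I$ is negligible. By Propositions \ref{prop:sparse} and \ref{prop:structure}, the pendant trees met by an edge of $U\setminus I$ cover a negligible set. The rooted automorphisms of any other pendant tree are automorphisms of $K_1$. So \eqref{eq:orbit} and point 2 give both upper bounds.

For the lower bounds, fix $k$. Delete from $G$ and $H$ the edges whose two endpoints are matched by $\widehat\M$. For $(u,y)\in\widehat\M$, consider the remaining components of $u$ and $y$. If they are isomorphic rooted trees with at most $k$ vertices, and contain no other matched vertex, match them by a uniform rooted isomorphism.

Let $X$ consist of the endpoints of the edges of $U\setminus I$, and of $\sigma^*(u)$ and $v$ for all $(u,v)\in\widehat\M\triangle\M^*$. This set is negligible, and so is its $k$-neighbourhood in $U$. For $y$ outside this neighbourhood, the rule applies exactly when $y\in C$ and $|V(P_y)|\le k$. It then matches each $v\in P_y$ correctly with probability $1/\orb(v)$. If we keep only the pairs whose vertices are fixed by all rooted automorphisms, then wrong pairs come only from $y$ inside the neighbourhood, and the estimator is reliable. Let $k\to\infty$ slowly and use Proposition \ref{prop:structure}. \qed

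\section{Proof of Theorem \ref{thm:overlap}}\label{sec:overlap}

Point 3 has just been proved. If $C$ is negligible, then so is $D$, by Propositions \ref{prop:sparse} and \ref{prop:structure}. So point 1 follows from point 2 of Theorem \ref{thm:set}.

For point 2, note that $|I|\ge|C|$, which forces $\liminf s>0$. Call $x$ a \textbf{bare leaf} of $y$ if the only edge of $U$ at $x$ is $\{x,y\}$, and this edge is in $I$. We first show that many core vertices have two bare leaves.

Call $y\in C$ \textbf{fertile} if it has degree at most $k$ in $U$, and at least $\eta n$ isolated vertices $x$ of $U$ satisfy $p_{xy}\ge1/(bn)$. Each $y\in C$ has an edge $\{x,y\}\in I$. Apply Lemma \ref{lem:count} to the figure made of this edge, with $S=\{x\}$. Together with \eqref{eq:regular} and Proposition \ref{prop:sparse}, it shows that for suitable $k,b,\eta$ the expected number of fertile vertices is at least $\E|C|/2$.

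Given a fertile $y$, join it to two of these isolated vertices in both $K_1$ and $K_2$. There are at least $\binom{\lceil\eta n\rceil}2$ ways of doing so, and each multiplies the probability of the configuration by at least $(s^2/(bn))^2$. The core does not change. For fixed $y$, each outcome arises in at most $\binom{k+2}2$ ways. Hence there is $\gamma_0>0$ such that the set $W$ of core vertices with two bare leaves and degree at most $k+2$ satisfies $\E|W|\ge\gamma_0n$.

Two bare leaves of $y\in W$ lie in $D$, and are exchanged by an automorphism of $K_1$. By \eqref{eq:orbit}, any estimator therefore misses at least $\gamma_0n$ vertices of $D$ in expectation. With point 2 of Theorem \ref{thm:set}, this gives the upper bound.

For the lower bound, extend $\widehat\M$ as follows. For each $(u,y)\in\widehat\M$, choose uniformly an unmatched neighbour of $u$ of degree one in $G$, and an unmatched neighbour of $y$ of degree one in $H$. If both exist, match them. These pairs are disjoint. For all $y\in W$ outside a negligible set, the new pair is correct with probability at least $(k+2)^{-2}$. Thus
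\[
\OPT_n\ge\frac{\E|C|}n+\frac{\gamma_0}{(k+2)^2}-o(1).\tag*{\qed}
\]

\section{Proof of Theorem \ref{thm:er}}\label{sec:er}

Until Section \ref{sec:infinite} we assume that $a<\infty$, so that the system is weakly inhomogeneous.

\subsection{The glued graph}

Take the disjoint union of $G$ and $H$, and identify the two vertices of each pair of $\M^*$. Give type $0$ to the resulting vertices, type $1$ to the other vertices of $G$, and type $2$ to the other vertices of $H$. Delete the edges between vertices of type $0$, and call the result $\Gamma$. It has a true marking: $O$ is the set of edges coming from $I$, and $\phi$ is the set of correct pairs $(u,v)$ with $v\in D$. The two vertices of such a pair lie in the same component of $\Gamma$.

Let $N_{B,\omega}$ be the number of isomorphisms from $B$ onto a component of $\Gamma$ which carry $\omega$ to the true marking.

\begin{lemma}\label{lem:lln}
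For each typed tree $B$ and marking $\omega$, we have $N_{B,\omega}/n\to\nu(B,\omega)$ in $L^1$.
\end{lemma}

\begin{proof}
Colour the edges of $U$ according to whether they lie in $I$, $K_1\setminus I$ or $K_2\setminus I$. The coloured graph converges locally in probability to the Galton--Watson tree with independent Poisson$(c)$, Poisson$(a)$ and Poisson$(a)$ numbers of children of the three colours. By point 2 of Proposition \ref{prop:structure}, this convergence extends to the set $C$, which becomes the set of vertices with at least two infinite $I$-branches. So the bounded variable $N_{B,\omega}/n$ converges to a constant, which we compute on the tree.

A cycle of $\Gamma$, or a path of $\Gamma$ joining two copies of a vertex, projects to a closed walk in $U$. In a tree, this walk uses each of its edges twice, so the cycle or path consists of edges of $O$. It follows that the components of $\Gamma$ are trees, and that only vertices of $D$ have both copies in the same component. A component with marking $\omega$ thus corresponds to a copy in $U$ of the coloured tree obtained from $B$ by gluing the pairs of $\phi$. The density of such copies is $c^{|O|-|\phi|}a^{|B\setminus O|}$, and independent Galton--Watson trees are attached to their vertices. A copy gives a component with marking $\omega$ exactly under the following independent conditions.
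\begin{itemize}
\item Each vertex of type $0$ has at least two further infinite $I$-branches, no further finite $I$-branch, and no further edge of $U\setminus I$ to a vertex outside $C$. This has probability $\kappa e^{-\bar c}e^{-2a(1-\kappa)}$.
\item Each glued pair has no further edge of $U$. This has probability $e^{-c-2a}$.
\item Each other vertex of type $i\in\{1,2\}$ has no further edge of $K_i$. This has probability $e^{-c-a}$.
\end{itemize}
The product of these factors is \eqref{eq:nu}.
\end{proof}

\subsection{The two bounds}

Fix a finite family $\mc B$ of non-isomorphic typed trees.

For the lower bound, build $\Gamma$ using $\widehat\M$ in place of $\M^*$. By Proposition \ref{prop:sparse}, this alters only a negligible number of components of bounded size. On each component isomorphic to some $B\in\mc B$, use an optimal matching $\mc N$ of $B$, transported by a uniform isomorphism. The expected number of correct pairs added to $\widehat\M$ is at least
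\[
\sum_{B\in\mc B}\frac1{|\Aut B|}\sum_\omega\E N_{B,\omega}\,|\mc N\cap\phi|-o(n).
\]
By Lemma \ref{lem:lln}, letting $\mc B$ increase gives $\liminf\OPT_n\ge\Phi$.

For the upper bound, we reveal $\M^*$, and write $\mc F$ for the $\sigma$-field generated by $(G,H,\M^*)$. The main point is that \emph{the law of the true marking given $\mc F$ is invariant under $\Aut\Gamma$}. Indeed, given $(G,H)$, the probability that $\sigma^*=\sigma$ depends only on $|I(\sigma)|$. Given $\mc F$, this law is restricted to those $\sigma$ which extend $\M^*$ and for which $I(\sigma)\setminus I[C]$ is a forest with at most one vertex of $C$ in each tree. Such a $\sigma$ is specified by a bijection from the vertices of type $1$ to those of type $2$. Conjugating this bijection by an automorphism of $\Gamma$ preserves both the forest condition and $|I(\sigma)|$, and transports the marking.

Let $\mc E_B$ be the set of isomorphisms from $B$ onto components of $\Gamma$. The group $\Aut\Gamma$ acts transitively on it. So, given $\mc F$, each element of $\mc E_B$ carries $\omega$ to the true marking with the same probability $\E[N_{B,\omega}\mid\mc F]/|\mc E_B|$. There are $|\mc E_B|/|\Aut B|$ components isomorphic to $B$, and the pairs of an estimator inside any one of them form a matching of $B$. The conditional expected number of vertices of $D$ matched correctly in these components is therefore at most
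\[
\frac1{|\Aut B|}\max_{\mc N}\sum_\omega\E[N_{B,\omega}\mid\mc F]\,|\mc N\cap\phi|.
\]
By Lemma \ref{lem:lln}, the expectation of this quantity, divided by $n$, tends to the term of $\Phi$ indexed by $B$. The vertices of $C$ contribute at most $\kappa+o(1)$ to the overlap, and those of $T$ contribute $o(1)$ by Theorem \ref{thm:set}. The density of the vertices of $D$ outside the components from $\mc B$ tends to $\Psi$ as $n\to\infty$ and then $\mc B$ increases. This proves point 1.

\subsection{Finiteness of the components}

The quantity $\Psi$ is the probability that the root of the limiting tree is in $D$ and lies in an infinite component of $\Gamma$. Call the components of $O$ clusters. They are finite, and we explore a component of $\Gamma$ cluster by cluster.

The pendant tree of a core vertex is $\mathrm{PGW}(\bar c)$. Its number $Z$ of non-root vertices satisfies
\[
\E Z=\frac{\bar c}{1-\bar c},\qquad\E Z^2=\frac{\bar c(1+\bar c-\bar c^2)}{(1-\bar c)^3}.
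\]
A cluster entered at a vertex of type $0$ has $2Z$ other vertices. Outside the core, a fresh vertex is in $T$ with probability $q$, and then its cluster has mean size $1/(1-\bar c)$. It is in $D$ with probability $\kappa\E Z$, and then $Z$ is size-biased. Note that $\chi=q/(1-\bar c)+2\kappa\E Z^2$. So a cluster entered outside the core has on average $\chi/(1-\kappa)$ vertices of type $1$ or $2$, and $\kappa\E Z/(1-\kappa)$ of type $0$.

Each vertex of type $1$ or $2$ leads to a Poisson$(a\kappa)$ number of new clusters entered in the core, and to a Poisson$(a(1-\kappa))$ number entered outside it. Each vertex of type $0$ leads to a Poisson$(2a(1-\kappa))$ number entered outside the core. The clusters thus form a two-type Galton--Watson process with mean matrix
\[
a\begin{pmatrix}2\kappa\E Z&2(1-\kappa)(1+\E Z)\\[2pt]\kappa\chi/(1-\kappa)&\chi+2\kappa\E Z\end{pmatrix}.
\]
Since $\kappa\E Z=(1-q)\bar c$ and $\kappa(1+\E Z)=1-q$, its spectral radius is $a\,m(c)$. If this is at most $1$, the process dies out almost surely and $\Psi=0$. For $a=0$ we have $s\to1$, and the stated value follows from point 3 of Theorem \ref{thm:overlap}. This proves point 2.

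\subsection{The case $a=\infty$}\label{sec:infinite}

Proposition \ref{prop:sov} applies to $U$, and Proposition \ref{prop:structure} applies to $I$. So Theorem \ref{thm:possible} gives $\liminf\OPT_n\ge\kappa$.

Conversely, fix $k$ and $N$, and define $S_v$ and $F_v$ as in Section \ref{sec:set}. Consider $v\notin C$ such that $|S_v|\le k$ and the ball of radius $k+3$ around $v$ in $U$ is a tree. As $np=n^{o(1)}$, the second condition excludes a negligible set. Call an isomorphism $g$ from $F_v$ onto a tree component of $I$ admissible in either of the following cases:
\begin{itemize}
\item $v\in T$, and $g(S_v)$ is at distance more than $2$ from $S_v$ in $U$;
\item $v\in D$ has parent $y$, and $\{g(v),y\}\in K_1$.
\end{itemize}
With high probability, each tree with at most $k$ vertices appears as a component of $I$ a linear number of times. Given $I$, the pairs outside $I$ belong to $K_1$ independently, with probability $(1+o(1))ps(1-s)\gg1/n$. Balls of bounded radius in $U$ have expected size $n^{o(1)}$. Hence, outside a negligible set, each such $v$ has at least $N$ admissible maps.

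For an admissible $g$, define $\pi$ and $\zeta'$ as in Lemma \ref{lem:switch}. The sets $S_v$ and $g(S_v)$ are not adjacent in $U$, and have no common neighbour except $y$ in the second case. In that case $\pi$ exchanges the edges $\{v,y\}$ and $\{g(v),y\}$ of $K_1$. It follows that $\pi(K_1)\cap K_2=I$, so that $\Proba(\zeta')=\Proba(\zeta)$. As before, when $v$ is matched correctly in $\zeta$, each $\zeta'$ arises from at most $k!$ pairs $(\zeta,g)$. These vertices therefore contribute at most $k!/N+o(1)$ to the overlap. Let $N\to\infty$, then $k\to\infty$, and use Proposition \ref{prop:structure}. \qed

\appendix

\section{Proof of Proposition \ref{prop:structure}}\label{app:structure}

By Proposition \ref{prop:sparse}, $C\setminus C_R$ is negligible for each $R$. The other quantities in the statement are monotone in $\eps$, $R$ and $k$. By a diagonal argument, it therefore suffices to prove the proposition along a further subsequence of any given subsequence.

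Uniform integrability of the degrees implies tightness for local convergence \cite{BLS}. So we may assume that $K$, rooted at a uniform vertex $\rt$, converges in law to some $(\mc T,\rt)$. By Proposition \ref{prop:sparse}, this is a tree with finite expected degree. It is unimodular \cite{AL}: for any invariant rule for sending mass between vertices, the root sends and receives the same expected mass. In particular, an invariant property which holds almost surely at the root holds almost surely at all vertices.

A \textbf{branch} at $x$ is a component of $\mc T-x$, rooted at the neighbour of $x$ which it contains. It is \textbf{thin} if it is infinite and has exactly one end.

\medskip\noindent\emph{Step 1: the root does not have three thin branches.}
This is the usual argument against isolated ends \cite{AL}. Let $z$ send unit mass to $x$ if $x$ has at least three infinite branches and $z$ lies in a thin branch at $x$. Suppose that $z$ sends mass to $x\ne x'$, through branches $W$ and $W'$. Since these intersect, we have $x'\in W$ or $x\in W'$. If $x'\in W$, then two infinite branches at $x'$ lie inside $W$, which contradicts thinness. The other case is symmetric. So each vertex sends mass at most $1$. A vertex with three thin branches receives infinite mass, so almost surely the root is not such a vertex.

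\medskip\noindent\emph{Step 2: there are no thin branches.}
For a Borel set $\mc A$ of rooted trees, let $N_{\mc A}$ be the number of branches at the root which belong to $\mc A$. We claim that, for every $\delta>0$,
\begin{equation}\label{eq:poisson}
\Proba(N_{\mc A}\ge1)\le\delta+(1-e^{-\delta/4})^{-3}\,\Proba(N_{\mc A}\ge3).
\end{equation}
Suppose first that membership in $\mc A$ depends only on a ball of fixed radius. In the finite graph, condition on $(p_e)$, $\rt$ and $K-\rt$. Let $Y$ be the set of $y$ such that $p_{\rt y}\le n^{-1/2}$ and the ball around $y$ in $K-\rt$ is one of those defining $\mc A$. The edges from $\rt$ to $Y$ are conditionally independent. If $\sum_{y\in Y}p_{\rt y}\le\delta$, the probability that one is present is at most $\delta$. Otherwise, for large $n$, we can split $Y$ into three parts on each of which this sum is at least $\delta/4$. Then at least three edges are present with probability at least $(1-e^{-\delta/4})^3$.

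With high probability, $\rt$ has no edge with $p_e>n^{-1/2}$. Averaging and passing to the limit thus gives \eqref{eq:poisson} for such $\mc A$. The measure $\mc A\mapsto\E N_{\mc A}$ is finite, so \eqref{eq:poisson} extends to all Borel sets by approximation. Taking for $\mc A$ the set of thin trees and using Step 1, we find that almost surely no branch is thin.

Let $\mc C$ be the set of vertices with at least two infinite branches. By Step 2, each infinite branch has at least two ends. So $\mc C$ is non-empty whenever $\mc T$ is infinite. It spans a subtree of minimum degree at least $2$, which has a vertex of degree at least $3$. Deleting the edges of this subtree leaves only finite components. Moreover, the sets $C_R$ of $\mc T$ decrease to $\mc C$ as $R\to\infty$.

\medskip\noindent\emph{Step 3: return to the finite graph.}
Fix $\delta>0$, and write $d(y)$ for the degree of $y$ in $K[C_R]$. By Step 2 and local convergence, there is $L$ such that, for any $\eta>0$, for large $R$ and then large $n$, the following hold in expectation:
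\begin{itemize}
\item at most $\eta n$ vertices of $C_R$ have $d<2$;
\item all but $\delta n$ vertices of $C_R$ are within distance $L$, in $K[C_R]$, of a vertex with $d\ge3$.
\end{itemize}
Let $Y=C_R\setminus V_{\ge1+\eps}(K)$, and let $\partial Y$ be the set of edges from $Y$ to $C_R\setminus Y$. In a balanced allocation, each of these edges gives all its mass to $Y$. Hence
\[
(1+\eps)|Y|\ge|K[Y]|+|\partial Y|=\frac12\sum_{y\in Y}d(y)+\frac12|\partial Y|,
\]
which gives $\sum_{y\in Y}(d(y)-2)+|\partial Y|\le2\eps n$.

Let $Y^*$ be the set of $y\in Y$ which have $d(y)\ge3$ or meet $\partial Y$. It follows that $\E|Y^*|\le2(\eps+\eta)n$. All but $\delta n$ vertices of $Y$, in expectation, are within distance $L$ of $Y^*$: follow a path towards a vertex with $d\ge3$, and stop if it is about to leave $Y$. By Proposition \ref{prop:sparse}, we get $\E|Y|\le2\delta n$ once $\eps$ and $\eta$ are small enough.

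Since $V_{\ge1+\eps}(K)\subseteq C$ and $C\setminus C_R$ is negligible, this proves points 1 and 2. By point 2 and Proposition \ref{prop:sparse}, $(K,C,\rt)$ converges locally to $(\mc T,\mc C,\rt)$. Point 3 follows, because the components of $\mc T\setminus\mc T[\mc C]$ are finite. \qed

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

There are finitely many isomorphism types of figures, so we may fix one, with $|S|=i$ and $|V(J)|=j$. Condition on $(p_e)$. We describe a figure of this type by tuples $\mathbf x\in V^i$ and $\mathbf z\in V^{j-i}$, which list $S$ and $V(J)\setminus S$. Let $\mc X(\mathbf z)$ be the set of $\mathbf x$ for which $(\mathbf x,\mathbf z)$ is a regular figure. Since $J$ is connected, a regular figure satisfies $J\subseteq U$ with probability at most $(b/n)^{j-1}$.

There are at most $\gamma n^j$ regular figures with $|\mc X(\mathbf z)|<\gamma n^i$. The expected number of these with $J\subseteq U$ is at most $\gamma b^{j-1}n$, which is as small a multiple of $n$ as we wish if $\gamma$ is small.

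Now suppose that $|\mc X(\mathbf z)|\ge\gamma n^i$. Let $N(\mathbf z)$ be the number of $\mathbf x'\in\mc X(\mathbf z)$ such that the copy of $F$ on $\mathbf x'$ is a component of $U$ and is contained in $I$. Using $1-p\ge e^{-2p}$ for $p\le\frac12$, we get
\[
\E N(\mathbf z)\ge\gamma n^i\Bigl(\frac{s^2}{bn}\Bigr)^{i-1}e^{-2kb}\ge4\eta n
\]
for some constant $\eta>0$. This is where we use that $\liminf s>0$ or $i=1$.

Changing whether one pair belongs to $K_1$ and $K_2$ changes $N(\mathbf z)$ by at most $2\,k!$. By the Efron--Stein inequality, its variance is therefore at most $(2\,k!)^2\sum_ep_e$. Conditioning on $J\subseteq U$ affects at most $k^2$ pairs, and so changes $N(\mathbf z)$ by $O(1)$ under the natural coupling. Chebyshev's inequality gives
\[
\Proba\bigl(N(\mathbf z)<2\eta n\mid J\subseteq U\bigr)=O\Bigl(n^{-2}\sum_ep_e\Bigr).
\]
Sum over the at most $n^j$ figures and average over $(p_e)$. The expected number of these figures with $J\subseteq U$ and $N(\mathbf z)<2\eta n$ is then $O(1)$.

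Finally, if $J\subseteq U$, a component of $U$ with $i$ vertices which meets $S$ must have vertex set $S$. So all but at most $k!$ of the tuples counted by $N(\mathbf z)$ are disjoint from $V(J)$, and each of these defines a substitute. \qed

\end{document}
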